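\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\ch}[2]{\langle #1,#2\rangle}

\begin{document}

\thispagestyle{empty}

\centerline{\Large\bf A short proof of the five-tree theorem for squaregraphs}

\vspace{6mm}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace{10mm}

\begin{footnotesize}
\noindent{\bf Abstract.} Bandelt, Chepoi, and Eppstein showed that every finite squaregraph embeds isometrically into a Cartesian product of five trees, that four trees may fail even for 2-connected squaregraphs of maximum degree 5, that three suffice in the absence of $2\times2$ grids, and that two suffice exactly when all inner degrees are even. Their proof combines the theory of median graphs with three coloring theorems of Kostochka and Ageev. We prove the whole statement, including these three theorems, from elementary facts about plane graphs. Five colors are obtained by a single induction with two cases, whose invariant says that a word on four letters misses one of the six possible types of inversion. Four colors are ruled out by substituting one explicit chord diagram into itself.
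\end{footnotesize}

\section{Avant-propos}

A \emph{squaregraph} is a connected plane graph whose inner faces are bounded by 4-cycles and whose \emph{inner vertices}, those not on the outer face, have degree at least four. It is \emph{even} if every inner vertex has even degree. All squaregraphs in this paper are finite and simple. They go back to Soltan, Zambitskii, and Pris\u{a}caru \cite{SoZaPr}, and their structure was worked out by Bandelt, Chepoi, and Eppstein \cite{BaChEpp}, whose main result determines how many tree factors an isometric embedding of a squaregraph can require. For general CAT(0) square complexes there is no such bound, even at maximum degree five, as Davies and Petyt \cite{DaPe} have recently shown.

The proof in \cite{BaChEpp} passes through median graphs and circular split systems to a coloring problem for the chords of a circle. Its hardest steps are then supplied by citation: triangle-free circle graphs are 5-colorable (Kostochka \cite{Ko}), they need not be 4-colorable (Ageev \cite{Ag}), and those without 4-cycles are 3-colorable (Ageev \cite{Ag1}). Our aim is a proof that is short even when these ingredients are counted. The upper bound of five takes one lemma, in which each step spends a single color on a nested set of chords. The lower bound takes one propagation rule and a pigeonhole argument, and the bound of three takes one extremal choice. Median graphs are not used. None of the statements is claimed as new, and the sources of borrowed ideas are named where they enter. The original texts of \cite{Ag,Ag1,Ko} were not available for a detailed comparison, so individual devices below may have counterparts there.

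The paper is arranged as follows. Section~\ref{sec:duality} translates embeddings into colorings of chords. Section~\ref{sec:coloring} states the three coloring results, and Section~\ref{sec:trees} states the embedding theorem. All proofs are collected in Sections \ref{proofs:duality}--\ref{proofs:trees}, of which Section~\ref{proofs:coloring} contains the main arguments and is independent of the other two. The last section comments on the size of the example.

\section{From squaregraphs to chord diagrams}
\label{sec:duality}

An \emph{arrangement} is a finite family $\mathcal A$ of curves in a closed disk, each either closed or joining two boundary points. We require that the curves meet the boundary only at their ends, which are all distinct; that they meet themselves and each other only in finitely many transversal double points, the \emph{crossings}; and that every closed curve carries a crossing. The crossings cut the curves into \emph{sides}, and the curves cut the disk into \emph{cells}. The four angles at a crossing are \emph{corners} of cells. A cell is \emph{inner} if it avoids the boundary circle, in which case it has as many corners as sides. We call $\mathcal A$ \emph{nonpositive} if every inner cell has at least four corners. The \emph{crossing graph} of $\mathcal A$ has the curves as vertices, adjacent when they cross. The \emph{dual} of $\mathcal A$ is the plane graph with a vertex in each cell and an edge across each side.

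Every squaregraph $G$ is the dual of a nonpositive arrangement $\mathcal A(G)$. To obtain it, thicken the union of $G$ and its inner faces to a disk and draw a short segment across every edge. Within each inner face, join the segments of opposite edges by two arcs that cross once, and prolong all remaining loose ends to the boundary. The edges, inner faces, and inner vertices of $G$ then correspond to the sides, crossings, and inner cells. The degree of a vertex is the number of sides of its cell.

\begin{proposition}\label{prop:simple}
In a nonpositive arrangement, every curve is a simple arc, two curves cross at most once, and no three curves cross pairwise. If the crossing graph has a 4-cycle, then some inner cell has exactly four corners.
\end{proposition}

\begin{proposition}\label{prop:dual}
The dual $G$ of a nonpositive arrangement $\mathcal A$ is a squaregraph, and the following statements hold:
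\begin{itemize}
\item[(i)] if the crossing graph is connected and has an edge, then $G$ is 2-connected;
\item[(ii)] the distance between two vertices of $G$ is the number of curves separating them;
\item[(iii)] $G$ embeds isometrically into a Cartesian product of $k$ trees if and only if the crossing graph is $k$-colorable.
\end{itemize}
\end{proposition}

The duality is that of \cite{BaChEpp}, and the count behind Proposition~\ref{prop:simple} is a dual form of one in \cite{SoZaPr,BaChEpp}. Criterion (iii) is due to Bandelt and van de Vel \cite{BaVdV}, who proved it for median graphs in general.

\section{Coloring chord diagrams}
\label{sec:coloring}

By Proposition~\ref{prop:simple}, two curves of a nonpositive arrangement cross exactly when their ends alternate around the circle. After cutting the circle open, we can therefore work on the real line. A \emph{chord diagram} is a finite set of closed intervals, called \emph{chords}, whose ends are all distinct. A chord \emph{covers} the points of its interior, and two chords \emph{cross} if they intersect but neither contains the other. The diagram is \emph{triangle-free} if no three chords cross pairwise. In a \emph{coloring}, crossing chords must receive different colors.

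\begin{proposition}\label{prop:five}\cite{Ko}
Every triangle-free chord diagram is 5-colorable.
\end{proposition}

We will color the uncolored chords that cover a suitable point and then continue separately on its two sides. This scheme is the pillar method of Davies and McCarty \cite{DaMc}, and an ordering of colors that forces crossings occurs in its refinement by Davies \cite{Da}. Those papers treat arbitrary clique number, and they control the number of colors by Tur\'an-type estimates. Here this is done by condition (W2) of Section~\ref{proofs:coloring}, which yields the exact bound.

\begin{proposition}\label{prop:four}\cite{Ag}
Some triangle-free chord diagram is not 4-colorable.
\end{proposition}

Our example is built from integer intervals that cross only by touching, a model that Nenashev \cite[Lemma 1]{Ne} uses for an upper bound. The recursion is in the spirit of Tutte's construction of triangle-free graphs of large chromatic number \cite{De}.

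\begin{proposition}\label{prop:three}\cite{Ag1}
A triangle-free chord diagram whose crossing graph has no 4-cycle is 3-colorable.
\end{proposition}

As in \cite{Ag1} and in its extension by Esperet and Ochem \cite{EsOc}, the reason is that some chord crosses at most two others. We show that any most deeply nested chord will do.

\section{Embedding into products of trees}
\label{sec:trees}

Two more facts connect colorings with vertex degrees. Both are implicit in \cite{BaChEpp}, from which we also take the idea of lowering degrees by inserting new curves.

\begin{proposition}\label{prop:even}
A squaregraph $G$ is even if and only if the crossing graph of $\mathcal A(G)$ is bipartite.
\end{proposition}

\begin{proposition}\label{prop:degree}
A nonpositive arrangement whose crossing graph is connected and has an edge can be enlarged to an arrangement of the same kind in which every cell has at most five sides.
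\end{proposition}

Together, the propositions give the main result of \cite{BaChEpp}. The \emph{$2\times2$ grid} is the Cartesian product $K_{1,2}\Box K_{1,2}$.

\begin{theorem}\label{theorem:main}\cite{BaChEpp}
The following statements hold:
\begin{itemize}
\item[(a)] every squaregraph embeds isometrically into a Cartesian product of at most five trees;
\item[(b)] some 2-connected squaregraph of maximum degree 5 does not embed into a Cartesian product of four trees;
\item[(c)] a squaregraph with no induced (or no isometric) $2\times2$ grid embeds isometrically into a Cartesian product of at most three trees;
\item[(d)] a squaregraph embeds isometrically into a Cartesian product of at most two trees if and only if it is even.
\end{itemize}
\end{theorem}

\section{Proofs for Section~\ref{sec:duality}}
\label{proofs:duality}

Let $\Gamma$ be a simple closed curve composed of sides of a nonpositive arrangement. A \emph{turn} of $\Gamma$ is a crossing at which $\Gamma$ does not go straight on.

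\begin{lemma}\label{lem:turns}
$\Gamma$ has at least four turns. If it has exactly four, then every cell inside $\Gamma$ has exactly four corners.
\end{lemma}

\begin{proof}
The crossings and sides on or inside $\Gamma$ form a plane graph whose bounded faces are inner cells. By Euler's formula, their number $f$ is at least $1+\sum_x(\deg(x)/2-1)$, where $x$ runs over the vertices of this graph. Let $c(x)$ count the corners at $x$ inside $\Gamma$. The pair $(\deg(x),c(x))$ equals $(4,4)$ inside $\Gamma$, equals $(3,2)$ where $\Gamma$ goes straight on, and equals $(2,1)$ or $(4,3)$ at a turn. So $c(x)-2\deg(x)+4$ is $\pm1$ at a turn and $0$ elsewhere. If there are $t$ turns, then
$$0\le\sum_x c(x)-4f\le\sum_x\bigl(c(x)-2\deg(x)+4\bigr)-4\le t-4,$$
and both assertions follow.
\end{proof}

\medskip\noindent
{\bf Proof of Proposition~\ref{prop:simple}:}
A closed or self-crossing curve would contain a simple closed curve with at most one turn. If two simple arcs crossed twice, we could take two common points that are consecutive on the first and join them along both arcs, obtaining two turns. Three pairwise crossing arcs would then give three turns. Lemma~\ref{lem:turns} excludes all of these. Consequently a 4-cycle of the crossing graph is induced and yields a simple closed curve with four turns, to which the second part of the lemma applies.\qed

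\bigskip\noindent
{\bf Proof of Proposition~\ref{prop:dual}:}
By Proposition~\ref{prop:simple}, each curve cuts the disk in two. Hence $G$ has no loops, and the four cells at a crossing are distinct. If two cells shared two sides, these would lie on the unique curve separating the cells, and a curve crossing it between the two sides would separate each cell from itself. Thus $G$ is a connected simple plane graph. Its inner faces are the squares around the crossings and its inner vertices are the inner cells, so it is a squaregraph.

(i) Every side now ends at a crossing, so every edge lies on a square. Any two squares are linked by a chain of squares in which consecutive members share an edge. Therefore $G$ is 2-connected.

(ii) It suffices to show that a shortest path crosses no curve $\ell$ twice. Otherwise it has a subpath $e,P,e'$ in which only the edges $e$ and $e'$ cross $\ell$. Suppose that $\ell$ has $m$ crossings between $e$ and $e'$. They belong to $m$ distinct curves, each separating $e$ from $e'$, so $P$ has length at least $m$. The squares around these crossings form a ladder with end rungs $e$ and $e'$. The two ends of our subpath lie on the same side of $\ell$, so one rail of the ladder joins them in only $m$ steps, a contradiction.

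(iii) In a $k$-coloring, the curves of one color are disjoint, and the regions into which they cut the disk form a tree under adjacency. Send each vertex of $G$ to its region in each of the $k$ trees. Distance in a tree counts the separating curves of that color, so the map is isometric by (ii).

Conversely, let $G$ be any subgraph of a product of $k$ trees, and color each edge by the coordinate that it changes. On a 4-cycle every color occurs an even number of times. It cannot occur four times, since trees have no cycles, nor on just two consecutive edges, since these would backtrack. So the colors around a square read $i,j,i,j$ with $i\ne j$. Hence the edges across any one curve have a common color, and crossing curves have different colors.\qed

\section{Proofs for Section~\ref{sec:coloring}}
\label{proofs:coloring}

Fix a triangle-free chord diagram and a palette of five colors. A \emph{window} is an open interval $I$ of the line. A chord is \emph{enclosed} in $I$ if both its ends lie in $I$, and it \emph{enters} $I$ if exactly one does. An enclosed chord can cross only enclosed and entering chords.

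Suppose that the entering chords have been assigned colors from a set of four, numbered $1,2,3,4$; not all four need occur. Mark their ends in $I$ with these numbers. An \emph{inversion of type $ji$}, where $j>i$, is a mark $j$ together with a mark $i$ anywhere to its right. The window is \emph{admissible} if the four colors and their numbering can be chosen so that
\begin{itemize}
\item[(W1)] the two chords of every inversion cross, and
\item[(W2)] at least one of the six types of inversion does not occur.
\end{itemize}

\begin{lemma}\label{lem:window}
In an admissible window, the enclosed chords can be colored from the palette so that each of them differs in color from all chords that it crosses.
\end{lemma}

\begin{proof}
We use induction on the number of chord ends in the window $I$, with nothing to prove if there are none. If no chord enters $I$, give any color to the chord with the leftmost end in $I$, and apply induction to the part of $I$ to the right of that end. We may therefore assume that there are marks. We may also assume that the mark $1$ occurs. Indeed, if it does not, we can decrease all marks by one; this preserves (W1), and (W2) holds because $4$ is now absent. By (W1) and triangle-freeness,
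\begin{itemize}
\item[($*$)] no three marks decrease strictly from left to right, and no enclosed chord covers both marks of an inversion.
\end{itemize}

We will select a marked end $p$ and give the spare color, called $5$, to all enclosed chords that cover $p$. These \emph{new} chords all cross the chord ending at $p$, so they do not cross each other. The point $p$ divides $I$ into windows $I^-$ on the left and $I^+$ on the right. Every new chord enters both, and every other enclosed chord of $I$ is enclosed in one of them. By induction it is enough to make both windows admissible.

Keep the order of the old colors, ranking $5$ above them in $I^-$ and below them in $I^+$. In an inversion involving $5$, the new chord then covers the old mark and hence crosses its chord. Thus (W1) persists. It remains to choose $p$ so that each half misses an old color, and also misses a type of inversion among its other four colors. Let $q$ be the last mark $1$ in $I$.

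\smallskip
\emph{Case 1: no $4$ precedes $q$.} Take the longest run of consecutive marks $1,2,\dots,2$ that begins at $q$, and let $p$ be its last mark (possibly $p=q$). Then $I^-$ has no $4$. In $I^-$ no $5$ precedes a $3$, because the new chord would cover the inversion formed by this $3$ and $p$. Likewise, $I^+$ has no $1$. In $I^+$ no $2$ precedes a $5$, because the new chord would cover this $2$ together with the first old mark after $p$, which is a $3$ or a $4$.

\smallskip
\emph{Case 2: the first $4$, say $r$, precedes $q$.} By ($*$), no $2$ or $3$ lies between $r$ and $q$, and no $3$ precedes a $2$ either to the left of $r$ or to the right of $q$. If each of these two outer parts contained both a $2$ and a $3$, the marks would include the subsequence
$$2\ 3\ 4\ 1\ 2\ 3,$$
which has all six types of inversion, contrary to (W2). Reflecting the line and replacing each mark $i$ by $5-i$ preserves admissibility and exchanges $q$ with $r$. So we may assume that one of $2,3$ is absent to the left of $r$, and hence to the left of $q$. Take $p=q$. Then $I^-$ misses $2$ or $3$. In $I^-$ no $5$ precedes a $4$, because the new chord would cover the inversion formed by this $4$ and $q$. Finally, $I^+$ has no $1$, and we have seen that in $I^+$ no $3$ precedes a $2$.
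\end{proof}

\medskip\noindent
{\bf Proof of Proposition~\ref{prop:five}:}
Apply Lemma~\ref{lem:window} to a window enclosing all chords.\qed

\bigskip
We turn to the lower bound. For integers $i<j\le i+15$, put
$$\ch{i}{j}=\Bigl[\,i-\frac{j-i}{100},\ j+\frac{j-i}{100}\,\Bigr],$$
and call the intervals $[t+\frac13,t+\frac23]$ with $t\in\mathbb Z$ \emph{slots}. Each chord $\ch ij$ covers a slot and has no end in one. Consider a family of such chords that has no pair $\ch ij,\ch{i'}{j'}$ with $i<i'<j<j'$. Two of its members cross exactly when they have the form $\ch ij,\ch jk$. Hence the family is triangle-free, and members covering a common slot do not cross. One such family is the \emph{pentagon}
$$\ch01,\quad\ch12,\quad\ch23,\quad\ch34,\quad\ch13,$$
which has four slots and whose crossing graph is a 5-cycle. Another consists of the following \emph{long} chords:
\begin{gather*}
\ch{t}{t+1}\quad(-17\le t\le16),\qquad
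\ch{t}{t+2}\quad(t=-15,-13,\dots,13),\\
x_t=\ch{t}{16}\quad\text{and}\quad\ch{-16}{-t}\qquad(t=1,3,\dots,15).
\end{gather*}
The two chords listed twice are taken once.

The right ends of the eight nested chords $x_{15},x_{13},\dots,x_1$ lie, in this order, between $16$ and $16\frac14$, where no other long chord ends. Insert an order-preserving copy of the pentagon there so that each of its four slots contains two of these ends, and insert its mirror image near $-16$. Let $H$ be the diagram formed by the long chords and the two pentagons. It is triangle-free, because the long chords crossing a pentagon are nested, and two pentagon chords crossing the same long chord cover a common slot of their pentagon. By the \emph{slots of $H$} we mean the 34 original slots between $-17$ and $17$; the pentagons avoid them.

\begin{lemma}\label{lem:H}
In any 4-coloring of $H$, all four colors occur on long chords.
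\end{lemma}

\begin{proof}
Suppose that the long chords use only three colors. Call an integer $t$ \emph{rigid} if two long chords of the form $\ch{\cdot}{t}$ have different colors. Every long chord $\ch{t}{\cdot}$ crosses both and so has the third color. The chords $\ch{-1}{0}$ and $\ch01$ cross, so one of them differs in color from $\ch{-1}{1}$. By symmetry, we may assume that $1$ is rigid.

If $t\in\{1,3,\dots,13\}$ is rigid, then $\ch{t}{t+1}$, $\ch{t}{t+2}$, and $x_t$ have the same color. Since $\ch{t+1}{t+2}$ crosses the first of these, $t+2$ is rigid. Since $x_{t+2}$ crosses the second, it differs in color from $x_t$. All of $x_1,x_3,\dots,x_{15}$ cross $\ch{16}{17}$, and therefore they alternate between two colors. Each chord of the pentagon near $16$ crosses two successive chords of this sequence. That leaves two colors for a 5-cycle, which is impossible.
\end{proof}

\medskip\noindent
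{\bf Proof of Proposition~\ref{prop:four}:}
We define diagrams $S_n$ with distinguished points, called \emph{pins}. Let $S_0$ consist of one pin and no chord, and obtain $S_{n+1}$ by placing a small copy of $S_n$ in each slot of $H$. A chord of a copy crosses nothing outside that copy. So, by induction, $S_n$ is triangle-free and chords covering a common pin do not cross. In a coloring of $S_n$ we color the pins as well, requiring each pin to differ from all chords that cover it.

We claim that every 4-coloring of $S_n$ uses at least $n+1$ colors on the pins. This is clear for $n=0$. Suppose that it holds for $S_n$, but that the pins of $S_{n+1}$ use at most $n+1$ colors. Then every copy of $S_n$ uses all of these colors, so some color occurs on a pin in every slot of $H$. No long chord has that color, contrary to Lemma~\ref{lem:H}. This proves the claim, and it follows that $S_4$ has no 4-coloring.

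Finally, replace the pins of $S_4$ by nested chords that begin at the pins and end to the right of the whole diagram. Each crosses exactly the chords that covered its pin. The resulting diagram is triangle-free and not 4-colorable.\qed

\bigskip\noindent
{\bf Proof of Proposition~\ref{prop:three}:}
Choose a chord $X$ contained in as many other chords as possible. Suppose that two chords $Y,Y'$ cross $X$ and cover its right end. They do not cross each other, so $Y\subset Y'$, say. As $Y'$ contains $Y$ but not $X$, the choice of $X$ provides a chord $Z\ne X$ that contains $X$ but not $Y$. Then $Z$ begins to the left of $Y'$ and ends inside $Y$, whence $X,Y,Z,Y'$ is a 4-cycle, a contradiction. The same holds at the left end. Thus $X$ crosses at most two chords, and we may delete it, color the rest by induction, and put it back.\qed

\section{Proofs for Section~\ref{sec:trees}}
\label{proofs:trees}

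\noindent
{\bf Proof of Proposition~\ref{prop:even}:}
The curves around an inner vertex of odd degree form a closed walk of odd length in the crossing graph. Conversely, let $G$ be even. Form a plane graph $M$ on the midpoints of the edges of $G$ by drawing, in each inner face, the 4-cycle through its four midpoints. A bounded face of $M$ is either the interior of one of these 4-cycles or surrounds an inner vertex $v$ and has length $\deg(v)$. All these lengths are even, so $M$ is bipartite. In a 2-coloring of $M$, opposite edges of a square of $G$ agree and consecutive edges differ. This is a 2-coloring of the curves.\qed

\bigskip\noindent
{\bf Proof of Proposition~\ref{prop:degree}:}
Let $C$ be a cell with at least six sides. Every side ends at a crossing, so $C$ has a corner, say at $x$. Follow the two curves from $x$ along the sides of this corner out to the boundary circle. By Proposition~\ref{prop:simple}, the two half-curves form a simple arc $\gamma$, which cuts off a sector $Q\supseteq C$ of the disk. Draw a new curve in $Q$ running closely along $\gamma$. It crosses some old curve: otherwise, by connectivity, no curve would enter $Q$, and $C=Q$ would have only two sides.

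The old curves divide the strip between $\gamma$ and the new curve into new cells. The one at $x$ has at most five sides and the others have at most four, with equality for those that are inner. In $C$, the two sides at $x$ are replaced by one. Every other side on $\gamma$ is replaced, in its cell within $Q$, by a parallel side. Hence the arrangement stays nonpositive, $C$ loses a side, and all other old cells keep their numbers of sides. The sum of $\max\{s-5,0\}$ over all cells, where $s$ is the number of sides, has decreased. We repeat the operation until this sum vanishes.\qed

\bigskip\noindent
{\bf Proof of Theorem~\ref{theorem:main}:}
By Proposition~\ref{prop:simple}, the crossing graph of $\mathcal A(G)$ is that of a triangle-free chord diagram. In view of Proposition~\ref{prop:dual}(iii), parts (a) and (d) follow from Propositions \ref{prop:five} and~\ref{prop:even}.

For (c), suppose that the crossing graph has a 4-cycle. By Proposition~\ref{prop:simple}, $G$ has an inner vertex $v$ of degree four, and the curves $\ell_1,\dots,\ell_4$ around its cell are distinct. The nine vertices of the squares at $v$ are separated from $v$ by the sets of curves $\emptyset$, $\{\ell_i\}$, and $\{\ell_i,\ell_{i+1}\}$, with indices modulo 4. By Proposition~\ref{prop:dual}(ii) they form an isometric, and hence induced, $2\times2$ grid. So under the hypothesis of (c) there is no 4-cycle, and Proposition~\ref{prop:three} applies.

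For (b), take a connected component of the diagram of Proposition~\ref{prop:four} that is not 4-colorable, and draw it with straight chords in a round disk. As no three chords cross pairwise, all crossings are double points and the inner cells are convex polygons other than triangles. The arrangement is therefore nonpositive. Enlarge it by Proposition~\ref{prop:degree} and pass to the dual. By Proposition~\ref{prop:dual} and its proof, this is a 2-connected squaregraph with degrees at most five that is not even a subgraph of a product of four trees. By (d) it has an inner vertex of odd degree, so its maximum degree is exactly five.\qed

\section{\'Epilogue}

The uniform recursion for Proposition~\ref{prop:four} is wasteful, since $H$ is needed only in the first round. The diagram $S_1$ has 73 chords and 34 pins, and any 4-coloring uses at least two colors on these pins. If four copies of $S_1$ are placed in the slots of a pentagon, their pins must use at least three colors, for otherwise the pentagon would be left with two. Now place two copies of the result in the slots of $\ch01,\ch12,\ch02$. The pins of each copy use all three colors other than that of $\ch02$, which is then forced on both of the crossing chords $\ch01$ and $\ch12$. This gives an example with $2(4\cdot107+5)+3=869$ chords. Ageev's example, with 220 chords, remains considerably smaller.

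We have confined ourselves to finite squaregraphs. The upper bounds are carried over to the infinite case in \cite{BaChEpp} by the de Bruijn--Erd\H{o}s compactness theorem, and that step does not depend on how Theorem~\ref{theorem:main} is proved.

\end{document}
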